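\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Supp}{\mathrm{Supp}\,}

\title{On the twist conjecture for Coxeter groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $S$ and $S'$ be angle-compatible Coxeter generating sets of a group $W$, of any cardinality.
We prove that every finite subset of $S'$ lies in a generating set obtained from $S$ by finitely many elementary twists.
This extends M\"uhlherr's twist conjecture, recently proved by Fioravanti in finite rank, to all ranks.
For countable rank we deduce a necessary and sufficient condition, stated in terms of the Coxeter matrices alone, for two Coxeter groups to admit an angle-preserving isomorphism.
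\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and summary of this work}

A subset $S$ of a group $W$ is a \emph{Coxeter generating set} if
\[
W=\langle S \mid (st)^{m_{s,t}}=1 \mbox{ whenever } m_{s,t}<\infty \rangle
\]
for a symmetric matrix $(m_{s,t})$ with diagonal entries $1$ and all other entries in $\{2,3,\dots,\infty\}$.
This is the \emph{Coxeter matrix} of $S$, and $|S|$ is the \emph{rank}.
One group may have Coxeter generating sets with different matrices, and the isomorphism problem asks how these are related.
Nuida's description of centralizers of parabolic subgroups \cite{Nui_cent} was carried out with no assumption on the rank, with this problem in view.

The main source of new generating sets is the \emph{twist}.
When a finite irreducible parabolic subgroup, together with the generators commuting with it, separates $S$ into two parts, one of the parts may be conjugated by its longest element.
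M\"uhlherr \cite{Muh} conjectured that, in finite rank, any two \emph{angle-compatible} Coxeter generating sets are related by finitely many twists and a conjugation (see Section \ref{sec:twists} for the definitions).
Fioravanti \cite{Fio} has now proved this, which completes the solution of the isomorphism problem in finite rank.
In infinite rank the same statement fails for simple reasons (Example \ref{ex:trees}).
The object of this paper is to find and prove the correct statement for all ranks.

Our main result, Theorem \ref{thm:main}, says that twists always suffice on finite sets:
\begin{quote}
\emph{Let $S$ and $S'$ be angle-compatible Coxeter generating sets of arbitrary rank, and let $E \subseteq S'$ be finite.
Then finitely many twists, none of which moves an element of $E \cap S$, turn $S$ into a set containing $E$.}
\end{quote}
For countable rank this leads to a classification.
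We call a sequence of twists \emph{tame} if it works through an exhaustion of the generators by finite sets, leaving each of these sets alone once it has been treated.
Tameness is a condition on matrices, and a tame sequence has a limit matrix.
We show that two countable Coxeter matrices define groups with an angle-preserving isomorphism if and only if they have a common tame limit (Corollary \ref{cor:matrices}).
When the finite off-diagonal entries lie in $\{2,3,4,6\}$, this covers all reflection-preserving isomorphisms, and when they lie in $\{3,4\}$ it covers all isomorphisms.

The theorem does not follow by applying the finite rank result to a large finite subset $J$ of $S$.
Deleting generators creates separations, so a twist of $J$ need not extend to $S$, and enlarging $J$ in order to remove these separations may create new ones.
We deal with this in two steps.
First we choose $J$ by a rule that involves both $S$ and $S'$, and prove that the paths of $S$ which leave $J$ and come back are well placed with respect to $S'$ (Proposition \ref{prop:bridge}).
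This is the heart of the paper.
Then we imitate these paths by finitely many right-angled generators attached to $W_J$.
The result is a Coxeter group of finite rank, in general not given as a subgroup of $W$, which inherits two generating sets from $S$ and $S'$.
Its twists along subsets of $W_J$ can be copied in $W$, and we apply Fioravanti's theorem to it.

Two limitations should be stated.
The theorem of \cite{Fio} is an input, and we do not give a new proof of it.
Also, like the twist conjecture itself, our results concern angle-compatible sets.
We do not carry out the general reduction of arbitrary generating sets to this case in infinite rank.

\subsection{Related works}

Twists were introduced by Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN}.
Before \cite{Fio}, the conjecture had been established for several classes of finite rank, among them the skew-angled \cite{Muh-Wei}, chordal \cite{Rat-Tsc}, $2$-spherical \cite{Cap-Muh} and twist-rigid \cite{Cap-Prz} groups; see also \cite{Hua-Prz}.
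The reduction to angle-compatible sets in finite rank is due to Howlett and M\"uhlherr (see \cite{Muh}) and to Marquis and M\"uhlherr \cite{Mar-Muh}.

In infinite rank, earlier work has dealt with other parts of the problem or with special classes.
Nuida \cite{Nui_indec} studied direct product decompositions.
M\"uhlherr and Nuida \cite{Muh-Nui} determined the elements which are reflections for every Coxeter generating set, extending \cite{HMN}.
Right-angled groups are treated in \cite{Cas}, and their automorphism groups in countable rank in \cite{Pao-Rab}.
We know of no earlier form of the twist conjecture that has been proved for general Coxeter groups of infinite rank.

We use the theory of reflection subgroups of Deodhar \cite{Deo} and Dyer \cite{Dye}, in the form valid for all ranks given in \cite{Nui_cent}.
Our use of the trees attached to separating subsets of $S$ follows Mihalik and Tschantz \cite{Mih-Tsc}.

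\subsection{Organization of this paper}

Section \ref{sec:prelim} collects the facts on roots, twists and walls that we need.
In Section \ref{sec:adapted} we choose $J$ and study the paths outside it.
Section \ref{sec:model} constructs the auxiliary group and proves the main theorem.
Section \ref{sec:isom} derives the classification in countable rank and a result on automorphisms, and Section \ref{sec:examples} contains examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Coxeter groups}

For standard facts we refer to \cite{Hum} and \cite[Section 2.2]{Nui_cent}.
Let $S$ be a Coxeter generating set of $W$, and write $W_I=\langle I \rangle$ for $I \subseteq S$.
We call distinct $s,t \in S$ \emph{adjacent} if $m_{s,t}<\infty$, and a \emph{path} in $S$ is a sequence in which consecutive terms are adjacent.
Note that commuting generators are adjacent in this sense.

Let $V$ be the geometric representation, with basis $\{\alpha_s \mid s \in S\}$ and form $\langle \alpha_s,\alpha_t \rangle=-\cos(\pi/m_{s,t})$, read as $-1$ if $m_{s,t}=\infty$.
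The positive root of a reflection $r$ is denoted by $\alpha_r$, and the reflection along a root $\gamma$ by $s_\gamma$.
We write $c_s(v)$ for the coefficient of $\alpha_s$ in $v \in V$, and put $\Supp r=\{s \in S \mid c_s(\alpha_r) \neq 0\}$.
Thus $r \in W_I$ if and only if $\Supp r \subseteq I$.
We use the following known facts.
\begin{description}
\item[(R1)] Every nonzero coefficient of a positive root is at least $1$ (Brink \cite{Bri}).
\item[(R2)] For distinct reflections $r$ and $r'$, the product $rr'$ has finite order if and only if $|\langle \alpha_r,\alpha_{r'} \rangle|<1$.
In that case $r$ and $r'$ lie in a conjugate of $W_{\{s,t\}}$ for some adjacent $s,t \in S$.
\item[(R3)] Let $H$ be generated by a set $X$ of reflections, and let $\Phi_H^+$ be the set of positive roots of the reflections in $H$.
There is a set $\Pi_H \subseteq \Phi_H^+$ of \emph{simple roots} whose reflections form a Coxeter generating set of $H$.
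This \emph{canonical} generating set contains $S \cap H$.
Distinct simple roots have product $-\cos(\pi/m)$ if the product of their reflections has order $m<\infty$, and at most $-1$ otherwise.
Each root in $\Phi_H^+$ is a nonnegative combination of $\Pi_H$, and for $\gamma \in \Pi_H$ the reflection $s_\gamma$ permutes $\Phi_H^+ \smallsetminus \{\gamma\}$.
For $w \in H$ and $\gamma \in \Pi_H$, the element $ws_\gamma$ is shorter than $w$ in the canonical generators if and only if $w \cdot \gamma$ is negative.
Every reflection in $H$ is conjugate in $H$ to an element of $X$, and also to a canonical generator.
\item[(R4)] If $\Pi_H=\{\gamma_1,\gamma_2\}$, then every other root in $\Phi_H^+$ has the form $\lambda\gamma_1+\mu\gamma_2$ with $\lambda,\mu \geq 1$, and $\lambda=1$ only for the root $s_{\gamma_2} \cdot \gamma_1$.
\end{description}

Call $v \in V$ \emph{antidominant} for $H$ if $\langle v,\gamma \rangle \leq 0$ for all $\gamma \in \Pi_H$.
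The next lemma is standard.

\begin{lem}
\label{lem:antidominant}
Let $H$ be a reflection subgroup and $v \in V$.
\begin{enumerate}
\item If $\langle v,\gamma \rangle>0$ for only finitely many $\gamma \in \Phi_H^+$, then $H \cdot v$ contains an antidominant vector.
\item If $w \in H$ and both $v$ and $w \cdot v$ are antidominant, then $w$ is a product of canonical generators of $H$ which fix $v$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\gamma \in \Pi_H$ and $\langle v,\gamma \rangle>0$, then replacing $v$ by $s_\gamma \cdot v$ lowers the number of roots in claim 1 by one.
This proves claim 1.
For claim 2, let $w \neq 1$ and choose $\gamma \in \Pi_H$ with $w \cdot \gamma$ negative.
Then $0 \geq \langle v,\gamma \rangle=\langle w \cdot v,w \cdot \gamma \rangle \geq 0$.
So $s_\gamma$ fixes $v$, and we apply induction to $ws_\gamma$.
\end{proof}

For $I \subseteq S$ and $x \in S \smallsetminus I$, put $I_x=\{s \in I \mid m_{s,x}=2\}$.

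\begin{lem}
\label{lem:outside}
Let $I \subseteq S$ and $x \in S \smallsetminus I$.
\begin{enumerate}
\item Let $r \in W_I$ be a reflection.
Then $\langle \alpha_x,\alpha_r \rangle$ is $0$ if $r \in W_{I_x}$, and is at most $-1/2$ otherwise.
If $xr$ has order $k<\infty$, then $x$ is adjacent to every element of $\Supp r$, and $\langle \alpha_x,\alpha_r \rangle=-\cos(\pi/k)$.
\item The centralizer of $x$ in $W_I$ is $W_{I_x}$.
A reflection subgroup of $W_I$ is normalized by $x$ if and only if it lies in $W_{I_x}$.
No other element of $S \smallsetminus I$ is conjugate to $x$ under $W_I$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\langle \alpha_x,\alpha_r \rangle=\sum_{s \in I}c_s(\alpha_r)\langle \alpha_x,\alpha_s \rangle$, claim 1 follows from (R1) and (R2), apart from the last formula.
For this, note that $\alpha_x$ is a simple root of $\langle x,r \rangle$, and that $\alpha_r$ is the other one because $c_x(\alpha_r)=0$.

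For $h \in W_I$, the root $h \cdot \alpha_x$ is congruent to $\alpha_x$ modulo the span of the $\alpha_s$ with $s \in I$.
This gives the last assertion of claim 2, and shows that $h$ centralizes $x$ only if it fixes $\alpha_x$.
The first assertion now follows from Lemma \ref{lem:antidominant}(2).
The second holds because $x \in \Supp(xrx)$ for each reflection $r \in W_I \smallsetminus W_{I_x}$.
\end{proof}

Recall that an amalgamated product acts without inversion on its Bass--Serre tree, and that every finite subgroup fixes a vertex of this tree \cite{Ser}.

\begin{lem}
\label{lem:tree}
Let $e,f \in S$ with $m_{e,f}=\infty$, and let $z'$ be a reflection with $e \notin \Supp z'$ and $f \in \Supp z'$.
If $z$ is a reflection such that $ze$ and $zz'$ have finite order, then $f \notin \Supp z$.
\end{lem}
\begin{proof}
The group $W$ is the product of $W_{S \smallsetminus \{f\}}$ and $W_{S \smallsetminus \{e\}}$ amalgamated over $W_{S \smallsetminus \{e,f\}}$.
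Neither $e$ nor $z'$ fixes the base edge of the tree, and their fixed subtrees lie on opposite sides of it.
As $z$ fixes a vertex in each of these subtrees, it fixes the base edge.
\end{proof}

\subsection{Twists and angle-compatibility}
\label{sec:twists}

Let $K \subseteq S$ be nonempty and such that $W_K$ is finite and irreducible.
Let $w_0(K)$ be its longest element, and let $K^\perp$ be the set of elements of $S \smallsetminus K$ that commute with $K$.
Suppose that $S \smallsetminus (K \cup K^\perp)=A \sqcup B$, where no element of $A$ is adjacent to an element of $B$.
We allow $A$ or $B$ to be empty.
The \emph{twist} $(K,A,B)$ \emph{along} $K$ replaces $S$ by
\[
T=A \cup K \cup K^\perp \cup w_0(K)Bw_0(K) \enspace,
\]
and is said to \emph{move} the elements of $B$.
The set $T$ is again a Coxeter generating set \cite{BMMN}.
This holds in any rank, because $W$ is the product of $W_{S \smallsetminus B}$ and $W_{S \smallsetminus A}$ amalgamated over $W_{K \cup K^\perp}$, and conjugation by $w_0(K)$ permutes $K \cup K^\perp$.

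We index $T$ by $S$ in the obvious way.
The matrix of $T$ is obtained by replacing $m_{b,k}$ with $m_{b,k^*}$ for $b \in B$ and $k \in K$, where $k^*=w_0(K)kw_0(K)$.
So twists may also be viewed as operations on matrices.
Each generator and each adjacent pair of $T$ is conjugate under $W_K$ to one of $S$.
Exchanging $A$ and $B$ replaces $T$ by a conjugate.

Let $S'$ be another Coxeter generating set of $W$, with geometric representation $V'$.
We write $\beta_r \in V'$ for the positive root of a reflection $r$ of $(W,S')$.
Supports and coefficients $c_s$ will always refer to $S$.
We say that $S$ is \emph{angle-compatible} with $S'$ if every element of $S$ and every adjacent pair in $S$ is conjugate into $S'$.

\begin{lem}
\label{lem:angles}
Suppose that $S$ consists of reflections of $(W,S')$.
Then $(W,S)$ and $(W,S')$ have the same reflections, and the following are equivalent:
\begin{enumerate}
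\item $S$ is angle-compatible with $S'$;
\item $|\langle \alpha_r,\alpha_{r'} \rangle|=|\langle \beta_r,\beta_{r'} \rangle|$ for all reflections $r,r'$ whose product has finite order;
\item each $I \subseteq S$ is angle-compatible, in $W_I$, with the canonical generating set $I'$ of $W_I$ with respect to $S'$.
\end{enumerate}
They hold if all finite off-diagonal entries of the matrix of $S$ lie in $\{2,3,4,6\}$.
\end{lem}
\begin{proof}
The reflections agree by (R3).
Condition 1 implies condition 2 by (R2), and condition 3 contains condition 1.
We deduce condition 3 from condition 2.
Each element of $I$ is conjugate in $W_I$ into $I'$ by (R3).
Let $s,t \in I$ be adjacent.
By (R2) applied to $(W_I,I')$, they lie in a $W_I$-conjugate $D$ of the group generated by an adjacent pair in $I'$.
The roots of $D$ in $V$ span a plane, which must be the span of $\alpha_s$ and $\alpha_t$.
Hence $D=\langle s,t \rangle$.
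By condition 2, the mirrors of $s$ and $t$ in the plane of $D$ in $V'$ bound a chamber.
Since $D$ is transitive on its chambers, $\{s,t\}$ is conjugate in $W_I$ into $I'$.
If $m_{s,t} \in \{2,3,4,6\}$, then the mirrors of any two reflections generating $D$ bound a chamber, so condition 2 is not needed.
\end{proof}

In particular, angle-compatibility is an equivalence relation, and twists preserve it.
The following is the twist conjecture in finite rank.

\begin{thm}[Fioravanti \cite{Fio}]
\label{thm:finite}
If $S$ and $S'$ are finite angle-compatible Coxeter generating sets of a group, then a finite sequence of twists turns $S$ into a conjugate of $S'$.
\end{thm}

\subsection{Walls}

Let $\mathcal{U}$ be the set of linear forms on $V'$ that are positive on all but finitely many positive roots.
It is a $W$-invariant convex cone, and it contains the form $p_0$ with $p_0(\beta_s)=1$ for all $s \in S'$.
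The \emph{wall} of a reflection $r$ is the convex set
\[
M_r=\{p \in \mathcal{U} \mid p(\beta_r)=0\} \enspace.
\]
Two walls $M_r$ and $M_{r'}$ meet if and only if $rr'$ has finite order.
Indeed, if $\langle r,r' \rangle$ is finite, then the sum of the orbit of $p_0$ under this group lies on both.
Conversely, a common point vanishes on all roots of $\langle r,r' \rangle$, so there are only finitely many of these.

\section{A parabolic subgroup adapted to two generating sets}
\label{sec:adapted}

In this section and the next, $S$ and $S'$ are angle-compatible Coxeter generating sets of $W$, and $E \subseteq S'$ and $J_0 \subseteq S$ are finite.
After enlarging $J_0$, we assume that $E \subseteq W_{J_0}$.

\subsection{Definitions}

Choose a finite $E_1 \subseteq S'$ with $J_0 \subseteq \langle E_1 \rangle$, and a finite $U \subseteq S$ with $E_1 \subseteq W_U$.
Put
\[
G=W_U \,, \quad P=\langle S' \cap G \rangle \,, \quad J=S \cap P \,, \quad H=W_J \enspace.
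\]
Then $J_0 \subseteq J \subseteq U$ and $H \leq P \leq G$.
Thus the standard parabolic subgroup $P$ of $(W,S')$ lies between two standard parabolic subgroups of $(W,S)$.
Let $J'$ be the canonical generating set of $H$ with respect to $S'$.
It contains $E$, and it is finite because $H$ is finitely generated.
Let $\Psi \subseteq V'$ be the set of roots of $H$, and $\Psi^+$ the set of positive ones.

Let $V'_P$ be the span of the $\beta_s$ with $s \in S' \cap G$.
A reflection lies in $P$ if and only if its root lies in $V'_P$.
Define
\[
\mathcal{D}=\{p \in \mathcal{U} \mid p(\gamma)>0 \mbox{ for every positive root } \gamma \notin V'_P\} \enspace.
\]
This set is $P$-invariant, and it meets the wall of each reflection $r \in P$, at $p_0+r \cdot p_0$.
A root which takes both signs on $\mathcal{D}$ lies in $V'_P$.

\begin{lem}
\label{lem:inversion}
If a reflection $x$ is not in $P$, then there is a positive root $\zeta \in V'$ such that $x \cdot \zeta$ is negative and $s_\zeta \notin G$.
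\end{lem}
\begin{proof}
Take a reduced expression $x=s_1 \cdots s_l$ in $S'$, and let $j$ be the first index with $s_j \notin G$.
Then $\zeta=s_1 \cdots s_{j-1} \cdot \beta_{s_j}$ has the required properties.
\end{proof}

\subsection{The cosets $R_x$}

For $x \in S \smallsetminus J$, let $H_x=W_{J_x}$ be the centralizer of $x$ in $H$, and put
\[
R_x=\{h \in H \mid h^{-1} \cdot \beta_x \mbox{ is antidominant for } H\} \enspace,
\]
where antidominance is taken in $V'$.
This set records the position of $x$ relative to $H$, as seen from $S'$.

\begin{lem}
\label{lem:cosets}
Let $x,x' \in S \smallsetminus J$.
\begin{enumerate}
\item The set $R_x$ is a coset $H_xh$, and $h^{-1}H_xh$ is generated by a subset of $J'$.
\item If $R_x \cap R_{x'}=\emptyset$, then $\langle \beta_x,\gamma \rangle<0<\langle \beta_{x'},\gamma \rangle$ for some $\gamma \in \Psi$.
\item If $a \in J$ is adjacent to $x$, then $h^{-1}ah \in J'$ for some $h \in R_x$.
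\end{enumerate}
\end{lem}
\begin{proof}
If $\gamma \in \Psi^+$ and $\langle \beta_x,\gamma \rangle>0$, then $x \cdot \gamma=\gamma-2\langle \beta_x,\gamma \rangle\beta_x$ is negative, because $\gamma \in V'_P$ and $\beta_x \notin V'_P$.
So there are only finitely many such $\gamma$.
Moreover, $H \cdot \beta_x$ consists of positive roots, so $H_x$ is the stabilizer of $\beta_x$ in $H$.
Claim 1 now follows from Lemma \ref{lem:antidominant}.

Similarly, $h^{-1} \cdot (\beta_x+\beta_{x'})$ is antidominant for some $h \in H$.
If no root as in claim 2 exists, then $\beta_x$ and $\beta_{x'}$ never have products of opposite signs with a root in $\Psi$, and therefore $h \in R_x \cap R_{x'}$.

For claim 3, put $\nu(r)=|\langle \beta_x,\beta_r \rangle|$ for reflections $r \in H$.
By Lemmas \ref{lem:angles} and \ref{lem:outside}(1),
\begin{equation}
\label{eq:nu}
\nu(r)<1 \quad \mbox{implies} \quad \nu(r)=|\langle \alpha_x,\alpha_r \rangle| \in \{0\} \cup [1/2,1) \enspace.
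\end{equation}
Choose $h \in R_x$ such that $h^{-1}ah$ has the least length with respect to $J'$, and suppose that $h^{-1}ah \notin J'$.
We use $h \cdot \Psi^+$ as the positive system of $H$; all its roots have nonpositive product with $\beta_x$.
There is $s \in hJ'h^{-1}$ such that $sas$ is shorter than $a$ with respect to $hJ'h^{-1}$.
Let $\gamma$ and $\gamma_1$ be the roots of $a$ and $s$ in $h \cdot \Psi^+$; then $\langle \gamma,\gamma_1 \rangle>0$.
We have $\nu(s)>0$, since otherwise $sh \in R_x$, against the choice of $h$.

For this positive system, the simple roots of $D=\langle a,s \rangle$ are $\gamma_1$ and some $\gamma_2$, and $\gamma$ is neither of them.
Put $q=s_{\gamma_2}$.
By (R4) we have $\gamma=\lambda\gamma_1+\mu\gamma_2$ with $\lambda,\mu \geq 1$, so
\[
1>\nu(a)=\lambda\nu(s)+\mu\nu(q) \enspace.
\]
By (\ref{eq:nu}), this forces $\nu(q)=0$.
Now consider $D$ in $V$, where $\alpha_a$ is one of its simple roots.
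By (R4), every positive root of $D$ except the second simple root has product at least $\nu(a)>0$ in absolute value with $\alpha_x$.
Hence the second simple root is $\alpha_q$, and $\nu(s) \geq \nu(a)$.
It follows that $\lambda=1$, and so $a=qsq$ by (R4).
But then $qh \in R_x$ and $(qh)^{-1}a(qh) \in J'$, a contradiction.
\end{proof}

\subsection{Bridges}

A \emph{bridge} is a path $a=x_0,x_1,\dots,x_n,x_{n+1}=b$ in $S$ with $n \geq 1$, such that $a,b \in J$, the terms $x_1,\dots,x_n$ lie outside $J$, and no two nonconsecutive terms are equal or adjacent.

\begin{prop}
\label{prop:bridge}
For every bridge we have $R_{x_i} \cap R_{x_{i+1}} \neq \emptyset$ for $1 \leq i<n$.
\end{prop}
\begin{proof}
Put $x=x_i$, $x'=x_{i+1}$, $\beta=\beta_x$ and $\beta'=\beta_{x'}$; note that $x,x' \notin P$.
Suppose that the claim fails.
By Lemma \ref{lem:cosets}(2) there is $\gamma \in \Psi$ with
\[
\langle \beta,\gamma \rangle<0<\langle \beta',\gamma \rangle \enspace.
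\]
Put $r=s_\gamma$, and take $q \in M_x \cap M_{x'}$.
Reversing the bridge and replacing $\gamma$ by $-\gamma$ if necessary, we assume that $q(\gamma) \geq 0$.

Consecutive walls along the bridge meet.
So there is a polygonal line $\Lambda$ in $M_{x_0} \cup \dots \cup M_{x_{i-1}}$ which starts in $\mathcal{D}$ and ends at a point $p \in M_x$.
Likewise there is a polygonal line $\Lambda'$ in $M_{x_{i+2}} \cup \dots \cup M_{x_{n+1}}$ which starts in $\mathcal{D}$ and ends at a point $p' \in M_{x'}$.

\medskip
\noindent\emph{Step 1: $x$ and $x'$ commute, and both $xr$ and $x'r$ have finite order.}
Take $y \in \mathcal{D} \cap M_r$.
The point $y+x' \cdot y \in M_{x'}$ takes the value $-2\langle \beta',\gamma \rangle y(\beta')<0$ on $\gamma$.
So the segment from this point to $q$ meets $M_r$, and $x'r$ has finite order.
By Lemma \ref{lem:outside}(1), $\Supp r$ consists of elements adjacent to $x'$.
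Hence none of $x_0,\dots,x_{i-1}$ lies in $\Supp r \cup \{x,x'\}$, and none of them is adjacent to $x'$.
The same lemma now gives:
\begin{equation}
\label{eq:avoid}
\mbox{$\Lambda$ misses $M_z$ for every reflection $z$ with $x' \in \Supp z \subseteq \Supp r \cup \{x,x'\}$.}
\end{equation}

The root $r \cdot \beta'=\beta'-2\langle \beta',\gamma \rangle\gamma$ is positive on $\mathcal{D}$, so it is positive at $p$ by (\ref{eq:avoid}).
It is nonpositive at $q$.
Thus the segment from $p$ to $q$, which lies in $M_x$, meets $M_{rx'r}$.
By (R2),
\[
1>|\langle \alpha_x,r \cdot \alpha_{x'} \rangle|=|\langle \alpha_x,\alpha_{x'} \rangle|+2uu' \enspace,
\]
where $u=-\langle \alpha_x,\alpha_r \rangle$ and $u'=-\langle \alpha_{x'},\alpha_r \rangle$.
Since $r$ commutes with neither $x$ nor $x'$, we have $u,u' \geq 1/2$.
Therefore $|\langle \alpha_x,\alpha_{x'} \rangle|<1/2$, which means that $x$ and $x'$ commute.
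Also $u<1$, so $xr$ has finite order.

From now on the two ends of the bridge play symmetric roles.
In particular, none of $x_{i+2},\dots,x_{n+1}$ lies in $\Supp r \cup \{x,x'\}$, and (\ref{eq:avoid}) holds with $\Lambda'$ and $x$ in place of $\Lambda$ and $x'$.

\medskip
\noindent\emph{Step 2: $xr$ and $x'r$ have order $3$, and $xx'rx'x \in P$.}
Let $N \geq 3$ be the order of $x'r$.
By Lemmas \ref{lem:outside}(1) and \ref{lem:angles} we have $\langle \gamma,-\beta' \rangle=-\cos(\pi/N)$.
So $\langle r,x' \rangle$ has $N-2$ pairwise nonproportional roots of the form
\[
\theta=\lambda\gamma-\mu\beta' \quad \mbox{with } \lambda,\mu>0 \enspace.
\]
Fix one of them.
Since $\gamma \in V'_P$ and $\beta' \notin V'_P$, it is negative on $\mathcal{D}$.
The support of $s_\theta$ is $\Supp r \cup \{x'\}$, so $p(\theta)<0$ by (\ref{eq:avoid}).
As $p \in M_x$, we get $p(x \cdot \theta)<0$.
In the same way, $x \cdot \gamma=\gamma+2u\beta$ is positive on $\mathcal{D}$ and hence at $p'$.
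As $p' \in M_{x'}$, we get $p'(x \cdot \theta)=\lambda p'(x \cdot \gamma)>0$.

The support of $xs_\theta x$ is $\Supp r \cup \{x,x'\}$, so its wall meets neither $\Lambda$ nor $\Lambda'$.
Therefore $x \cdot \theta$ takes both signs on $\mathcal{D}$, and
\[
x \cdot \theta=\lambda\gamma+2u\lambda\beta-\mu\beta' \in V'_P \enspace.
\]
If $N \geq 4$, two choices of $\theta$ give $\beta' \in V'_P$, which is false.
Thus $N=3$ and $xs_\theta x=xx'rx'x \in P$.
By symmetry, $xr$ also has order $3$.

\medskip
\noindent\emph{Step 3: a wall outside $G$ meets both halves of the bridge, up to translation.}
The group $\Delta=\langle x,r,x' \rangle$ is the symmetric group of degree four, with $x=(12)$, $r=(23)$ and $x'=(34)$.
By Step 2, the transposition $(14)$ lies in $P$, and hence so does $g=(14)(23)$.
Note that $gx'g=x$.
The support of $(14)$ is $\Supp r \cup \{x,x'\}$ and $P \leq W_U$, so $\Delta \leq G$.

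Take $\zeta$ as in Lemma \ref{lem:inversion} for the reflection $x$.
The reflections $s_\zeta$ and $xs_\zeta x$ lie outside $G$ and do not commute with $x$.
Their positive roots $\zeta$ and $-x \cdot \zeta$ are positive on $\mathcal{D}$, and take opposite values at each point of $M_x$.
So every polygonal line from $\mathcal{D}$ to $M_x$ meets one of their two walls.
This applies to $\Lambda$ and to $g \cdot \Lambda'$.
Hence, for some $z \in \{s_\zeta,xs_\zeta x\}$ and $k \in \{g,xg\}$, the wall $M_z$ meets both $\Lambda$ and $k \cdot \Lambda'$.
That is, there are $j \leq i-1$ and $l \geq i+2$ such that
\begin{equation}
\label{eq:crossing}
z x_j \ \mbox{ and } \ z(kx_lk^{-1}) \ \mbox{ have finite order.}
\end{equation}

\medskip
\noindent\emph{Step 4: the contradiction.}
We now work in $V$.
Attach to $v \in V$ the numbers $v_1,\dots,v_4$ with sum zero such that
\[
v_1-v_2=2\langle v,\alpha_x \rangle \,, \quad v_2-v_3=2\langle v,\alpha_r \rangle \,, \quad v_3-v_4=2\langle v,\alpha_{x'} \rangle \enspace.
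\]
The group $\Delta$ permutes these numbers in the natural way.
Since $x,x' \notin \Supp r$, a check on $x$, $r$ and $x'$ shows that
\begin{equation}
\label{eq:invariants}
c_x(v)-v_1 \ \mbox{ and } \ c_{x'}(v)+v_4 \ \mbox{ are constant on the orbits of } \Delta \enspace.
\end{equation}
For both possible values of $k$ we have $(k \cdot v)_4=v_1$ and $(k^{-1} \cdot v)_1=v_4$.

If $v=\alpha_{x_j}$ or $v=\alpha_{x_l}$, then $v_1 \leq v_2 \leq v_3 \leq v_4$ and $v_1<v_4$, because $m_{x_j,x'}=m_{x_l,x}=\infty$.
By (\ref{eq:invariants}), it follows that
\[
x' \in \Supp(kx_lk^{-1}) \quad \mbox{and} \quad x \in \Supp(k^{-1}x_jk) \enspace.
\]
The first of these supports does not contain $x_j$, and the second does not contain $x_l$.
In view of (\ref{eq:crossing}), Lemma \ref{lem:tree} applies to $z$ with $(e,f)=(x_j,x')$, and to $k^{-1}zk$ with $(e,f)=(x_l,x)$.
For $v=\alpha_z$ it gives
\[
c_{x'}(v)=0 \quad \mbox{and} \quad c_x(k^{-1} \cdot v)=0 \enspace.
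\]
Since $z \notin G$ and $\Delta \leq G$, all roots in $\Delta \cdot v$ are positive.
So these two coefficients are the least possible ones on this orbit.
By (\ref{eq:invariants}), the first equality says that $v_4$ is the largest of $v_1,\dots,v_4$, and the second says that $(k^{-1} \cdot v)_1=v_4$ is the smallest.
Hence $v_1=v_2$, and $z$ commutes with $x$.
This contradicts Step 3.
\end{proof}

\section{The finite model}
\label{sec:model}

\subsection{Construction}

The \emph{type} of a bridge $a,x_1,\dots,x_n,b$ is the triple consisting of $a$, $b$ and the set $\{J_{x_1},\dots,J_{x_n}\}$ of subsets of $J$.
There are finitely many types, and we choose one bridge of each type that occurs.
We introduce a finite set $Y$ of new symbols.
Each $y \in Y$ comes with a subset $J_y \subseteq J$ and a coset $R_y$ of $H_y=W_{J_y}$ in $H$, and certain pairs of symbols are \emph{linked}.
\begin{itemize}
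\item For each chosen bridge we take symbols $y_0,\dots,y_{n+1}$, with consecutive ones linked.
For $1 \leq i \leq n$, put $J_{y_i}=J_{x_i}$ and $R_{y_i}=R_{x_i}$.
Put $J_{y_0}=\{a\}$ and $R_{y_0}=\langle a \rangle h$, where $h \in R_{x_1}$ is given by Lemma \ref{lem:cosets}(3).
Define $J_{y_{n+1}}=\{b\}$ and $R_{y_{n+1}}$ in the same way.
\item We take a symbol $y_*$ with $J_{y_*}=\emptyset$ and $R_{y_*}=\{1\}$.
For each $c \in E \cap S \subseteq J \cap J'$ we take a symbol $y_c$ linked to $y_*$, with $J_{y_c}=\{c\}$ and $R_{y_c}=\langle c \rangle$.
\end{itemize}
Lemma \ref{lem:cosets} and Proposition \ref{prop:bridge} give the two properties that we need:
\begin{description}
\item[(M1)] for $h \in R_y$, the group $h^{-1}H_yh$ is generated by a subset of $J'$;
\item[(M2)] if $y$ and $z$ are linked, then $R_y \cap R_z \neq \emptyset$.
\end{description}

Let $\widehat{W}$ be the group obtained from $H$ by adding the generators $y \in Y$ and the relations
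\[
y^2=1 \,, \qquad [y,H_y]=1 \,, \qquad [y,z]=1 \ \mbox{ for linked } y,z \enspace.
\]
Then $\widehat{S}=J \cup Y$ is a finite Coxeter generating set of $\widehat{W}$.
For $y \in Y$, put $y'=h^{-1}yh$ with $h \in R_y$.
This does not depend on $h$, since $H_y$ centralizes $y$.

\begin{lem}
\label{lem:model}
The set $\widehat{S}'=J' \cup \{y' \mid y \in Y\}$ is a Coxeter generating set of $\widehat{W}$, and it is angle-compatible with $\widehat{S}$.
\end{lem}
\begin{proof}
Start with the Coxeter presentation of $H$ on $J'$, and rewrite the added relations in terms of the $y'$.
By (M1), the relation $[y,H_y]=1$ says that $y'$ commutes with a certain subset of $J'$.
By (M2), linked symbols $y$ and $z$ are carried to $y'$ and $z'$ by a common conjugation, so $[y,z]=1$ becomes $[y',z']=1$.
This is a Coxeter presentation.

Elements and adjacent pairs in $J$ are conjugate into $J'$ by Lemma \ref{lem:angles}, and linked pairs have just been treated.
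Let $s \in J_y$ and $h \in R_y$.
Then $\{s,y\}$ is conjugate to $\{h^{-1}sh,y'\}$.
By (M1) and (R3), a further conjugation by an element of $h^{-1}H_yh$, which fixes $y'$, carries $h^{-1}sh$ into $J'$.
\end{proof}

\subsection{Twists of the model}

\begin{lem}
\label{lem:sequence}
There is a finite sequence of twists of $\widehat{S}$, each along a set of generators indexed by elements of $J$, which moves no element of $E \cap S$ and turns the generators indexed by $J$ into $J'$.
\end{lem}
\begin{proof}
Theorem \ref{thm:finite} gives a sequence of twists from $\widehat{S}$ to a conjugate of $\widehat{S}'$.
Exchanging $A$ and $B$ where necessary, and conjugating the later twists accordingly, we may assume that $y_*$ is never moved.
Let $w\widehat{S}'w^{-1}$ be the final set; it contains $y_*$.

Let $\pi:\widehat{W} \to H$ be the retraction killing $Y$.
We claim that $\pi(w)=1$.
Consider the retraction of $\widehat{W}$ onto the free product $H * \langle y_* \rangle$ that kills the other elements of $Y$.
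It shows first that the only conjugate of $y_*$ in $\widehat{S}'$ is $y_*'=y_*$, so that $w$ centralizes $y_*$.
It then shows that the image of $w$ lies in $\langle y_* \rangle$, which proves the claim.
Hence $\pi$ maps the final generators indexed by $J$ onto $J'$.

At every stage, the off-diagonal entries in the rows indexed by $Y$ are $2$ or $\infty$.
So each twist is either along a single generator indexed by $Y$, or along generators indexed by $J$.
A twist of the first kind changes neither the matrix nor the images under $\pi$.
If we omit these twists, the remaining operations on matrices therefore still define a sequence of twists of $\widehat{S}$, with the same final images under $\pi$.
In this new sequence the generators indexed by $J$ stay in $H$, so at the end they form $J'$.

Finally, let $(K,A,B)$ be a twist in the new sequence, and assume inductively that the rows of $y_*$ and of the $y_c$ are unchanged so far.
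Then $y_* \in A$, so no $y_c$ lies in $B$, and these rows are again unchanged.
If the generator with index $c \in E \cap S$ were in $B$, then $y_c$ would lie outside $K^\perp$, hence in $A$, although it is adjacent to that generator.
So no element of $E \cap S$ is moved.
\end{proof}

\subsection{Lifting the twists}

The next lemma shows that the bridges chosen at the start remain sufficient after any number of twists.

\begin{lem}
\label{lem:lift}
Let $T$ and $\widehat{T}$ be obtained from $S$ and $\widehat{S}$ by finitely many twists along subsets of $H$, and suppose that $T \cap H=\widehat{T} \cap H$.
Let $(K,A,B)$ be a twist of $\widehat{T}$ with $K \subseteq H$.
Then no path in $T \smallsetminus (K \cup K^\perp)$ joins $A \cap H$ to $B \cap H$, where $K^\perp$ is taken in $T$.
\end{lem}
\begin{proof}
Call a reflection of $W$ or of $\widehat{W}$ \emph{transverse} if it does not normalize $\langle K \rangle$.
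By Lemma \ref{lem:outside}(2), the elements of $A$, of $B$ and of $T \smallsetminus (K \cup K^\perp)$ are transverse.

Consider the tree of the splitting of $\widehat{W}$ into $\langle \widehat{T} \smallsetminus B \rangle$ and $\langle \widehat{T} \smallsetminus A \rangle$.
The stabilizer of the base edge normalizes $\langle K \rangle$.
Call an edge \emph{marked} if it is a translate of the base edge by an element normalizing $\langle K \rangle$.
A transverse reflection $z \in \widehat{W}$ fixes no marked edge.
So we may define $\delta(z) \in \mathbb{Z}/2\mathbb{Z}$ as the parity of the number of marked edges between the vertex $\langle \widehat{T} \smallsetminus B \rangle$ and any vertex fixed by $z$.
Then $\delta=0$ on $A$ and $\delta=1$ on $B$.
Moreover, for transverse reflections $z,z' \in \widehat{W}$:
\begin{description}
\item[(D1)] $\delta(z)=\delta(z')$ if $zz'$ has finite order;
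\item[(D2)] $\delta(tzt)=\delta(z)$ if $t$ is a reflection that normalizes $\langle K \rangle$.
\end{description}
Indeed, in (D1) the two reflections fix a common vertex, and in (D2) the reflection $t$ fixes a vertex and permutes the marked edges.

For $h \in H$, let $\Gamma_h$ be the graph whose vertices are the transverse elements of $hSh^{-1}$, with adjacent generators joined.
We first show that $\delta$ is constant on the elements of $H$ in each component of $\Gamma_h$.
It suffices to treat a path from $hah^{-1}$ to $hbh^{-1}$, with $a,b \in J$, whose other vertices lie outside $H$.
By (D1) we may assume that $a$ and $b$ are distinct and not adjacent.
After shortening, the path is the conjugate by $h$ of a bridge $a,x_1,\dots,x_n,b$, none of whose terms normalizes $L=h^{-1}\langle K \rangle h$.
By Lemma \ref{lem:outside}(2), $L$ lies in none of the groups $H_{x_i}$, and it differs from $\langle a \rangle$ and $\langle b \rangle$.
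The chosen bridge of the same type therefore gives a path $a,y_0,y_1,\dots,b$ in $\widehat{S}$, none of whose terms normalizes $L$, by the same lemma.
Applying (D1) along its conjugate by $h$, we get $\delta(hah^{-1})=\delta(hbh^{-1})$.

Give each vertex of $\Gamma_h$ the value of $\delta$ on the elements of $H$ in its component, or the value $*$ if there are none.
We claim that a common vertex $z$ of $\Gamma_h$ and $\Gamma_{h'}$ receives the same value in both.
This is clear if $z \in H$.
Otherwise, Lemma \ref{lem:outside}(2) gives $z=hxh^{-1}$ with $x \in S \smallsetminus J$ and $h' \in hH_x$.
By induction we may assume that $h'=hs$ with $s \in J_x$.
Put $t=hsh^{-1}$.
If $t$ is transverse, then it is a neighbour of $z$ in both graphs, and both values are $\delta(t)$.
If not, conjugation by $t$ maps $\Gamma_h$ onto $\Gamma_{h'}$, fixes $z$, and preserves values by (D2).
This proves the claim.

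Every adjacent pair in $T$ is conjugate under $H$ to an adjacent pair in $S$.
So each step of a path in $T \smallsetminus (K \cup K^\perp)$ is an edge of some $\Gamma_h$, and the value is constant along the path.
Since it is $0$ on $A \cap H$ and $1$ on $B \cap H$, the lemma follows.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
Let $S$ and $S'$ be angle-compatible Coxeter generating sets of a group $W$, of arbitrary cardinality, and let $E \subseteq S'$ and $J_0 \subseteq S$ be finite.
Then there are a finite set $J$ with $J_0 \subseteq J \subseteq S$ and a finite sequence of twists from $S$ to a set $T$ such that:
\begin{enumerate}
\item every twist is along a subset of $W_J$;
\item no element of $E \cap S$ is moved;
\item $E \subseteq T \cap W_J$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $J$ as in Section \ref{sec:adapted}.
We copy in $W$, one at a time, the twists of $\widehat{S}$ given by Lemma \ref{lem:sequence}.
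Suppose that we have reached sets $T$ and $\widehat{T}$ with the same generators indexed by $J$, and let $(K,A,B)$ be the next twist of $\widehat{T}$.
Let $B_1$ be the union of the path components of $T \smallsetminus (K \cup K^\perp)$ that meet $B \cap H$.
By Lemma \ref{lem:lift}, we have $B_1 \cap H=B \cap H$.
So the twist of $T$ along $K$ which moves $B_1$ has the same effect as $(K,A,B)$ on the generators indexed by $J$.
At the end these generators form $J'$, which contains $E$.
\end{proof}

\section{Description of the isomorphisms}
\label{sec:isom}

\subsection{Countable rank}

Let $M$ be a Coxeter matrix indexed by a countable set $I$.
A sequence of twists starting at $M$ is \emph{tame} if it can be cut into finite, possibly empty, blocks numbered $1,2,\dots$, and there are finite sets $\emptyset=I_0 \subseteq I_1 \subseteq I_2 \subseteq \cdots$ with union $I$, such that every twist $(K,A,B)$ in the $n$-th block satisfies
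\[
K \subseteq I_n \quad \mbox{and} \quad B \cap I_{n-1}=\emptyset \enspace.
\]
The entries with both indices in $I_n$ do not change after the $n$-th block.
So the matrices converge entrywise to a Coxeter matrix, which we call a \emph{tame limit} of $M$.
If $M$ is the matrix of $S$, then the generators indexed by $I_n$ do not change after the $n$-th block either, and we obtain a \emph{tame limit} $T_\infty \subseteq W$ of $S$.

\begin{prop}
\label{prop:limit}
The set $T_\infty$ is a Coxeter generating set of $W$, angle-compatible with $S$, and its matrix is the limit matrix.
\end{prop}
\begin{proof}
The twists in the first $n$ blocks do not change the subgroup generated by the elements indexed by $I_n$.
So these elements of $T_\infty$ form a Coxeter generating set of the original subgroup $W_{I_n}$.
The group $W$ is the increasing union of the $W_{I_n}$, and every finite subset of $T_\infty$ lies in a set obtained from $S$ by finitely many twists.
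The claims follow.
\end{proof}

\begin{thm}
\label{thm:countable}
Two Coxeter generating sets $S$ and $S'$ of a countable group are angle-compatible if and only if they have a common tame limit.
\end{thm}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:limit}.
For necessity, we twist the two sets alternately.
Enumerate their index sets, and start with $T_0=S$, $T'_0=S'$ and $X_0=X'_0=\emptyset$.
Suppose that we have reached $T_{n-1}$ and $T'_{n-1}$, with finite sets $X_{n-1} \subseteq T_{n-1}$ and $X'_{n-1} \subseteq T'_{n-1}$ such that $X_{n-1} \subseteq X'_{n-1}$.

Apply Theorem \ref{thm:main} to $T_{n-1}$ and $T'_{n-1}$ with $E=X'_{n-1}$, and with $J_0$ consisting of $X_{n-1}$ and the $n$-th generator, if there is one.
Let $I_n$ be the index set of the resulting $J$.
We take the resulting twists as the $n$-th block, and write $T_n$ for their outcome and $X_n$ for its part indexed by $I_n$.
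This block does not move $X_{n-1}$, and we have $X'_{n-1} \subseteq X_n$.
Next apply the theorem in the same way to $T'_{n-1}$ and $T_n$, with $E=X_n$ and with $J_0$ consisting of $X'_{n-1}$ and the $n$-th generator.
This gives a block which does not move $X'_{n-1}$, and sets $T'_n \supseteq X'_n \supseteq X_n$.
Both sequences are tame, and both have the limit $\bigcup_n X_n=\bigcup_n X'_n$.
\end{proof}

Let $(W(M),S(M))$ denote the Coxeter system with matrix $M$.
We call an isomorphism $W(M) \to W(M')$ \emph{angle-preserving} if the image of $S(M)$ is angle-compatible with $S(M')$.

\begin{cor}
\label{cor:matrices}
Let $M$ and $M'$ be countable Coxeter matrices.
There is an angle-preserving isomorphism $W(M) \to W(M')$ if and only if $M$ and $M'$ have a common tame limit, up to renaming the indices.

If all finite off-diagonal entries of $M$ lie in $\{2,3,4,6\}$, then every isomorphism that maps $S(M)$ to reflections is angle-preserving.
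If they lie in $\{3,4\}$, then every isomorphism is angle-preserving.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:countable} and Proposition \ref{prop:limit}, and the second from Lemma \ref{lem:angles}.
In the last case, the nontrivial finite standard parabolic subgroups of $W(M)$ have type $A_1$, $A_2$ or $B_2$.
Every involution is conjugate into one of them, so it is a reflection or a square.
A Coxeter generator is never a square, as the sign character shows.
Thus every Coxeter generating set of $W(M)$ consists of reflections, and Lemma \ref{lem:angles} applies.
\end{proof}

\subsection{On the automorphisms}

Suppose that all finite off-diagonal entries of the matrix of $S$ are even.
Then $w_0(K)$ is central in $W_K$ for every twist $(K,A,B)$.
So the twist is induced by an automorphism of $W$, a \emph{partial conjugation}, which conjugates $B$ by $w_0(K)$ and fixes the other generators.

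\begin{cor}
\label{cor:dense}
Let $S$ be as above, of arbitrary rank.
The partial conjugations generate a subgroup which is dense, for the topology of pointwise convergence, in the group of automorphisms that agree with an inner automorphism on each finite $W_I$ with $|I| \leq 2$.
\end{cor}
\begin{proof}
Let $\varphi$ be such an automorphism, and let $F \subseteq S$ be finite.
Apply Theorem \ref{thm:main} with $S'=\varphi(S)$ and $E=\varphi(F)$.
It gives a product $\psi$ of partial conjugations with $\varphi(F) \subseteq \psi(S)$.
Both $\varphi$ and $\psi$ preserve the conjugacy class of each generator, and distinct generators are not conjugate.
Hence $\varphi$ and $\psi$ agree on $F$.
\end{proof}

\section{Examples}
\label{sec:examples}

In the first two examples, a tree stands for the matrix with entry $3$ on the edges and $\infty$ on all other pairs of distinct vertices.

\begin{exmp}
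\label{ex:trees}
Take a countably infinite tree, and number its vertices $0,1,2,\dots$ so that each $I_n=\{0,\dots,n\}$ spans a subtree.
Suppose that $I_{n-1}$ is already a star with centre $0$, and that $n$ is attached to $i \in I_{n-1}$ with $i \neq 0$.
The twist along $\{0,i\}$ which moves the branch containing $n$ reattaches $n$ to $0$.
These twists form a tame sequence whose limit is the infinite star.
So all countably infinite trees define the same group, up to an angle-preserving isomorphism.
On the other hand, a twist takes a locally finite tree to a locally finite tree, so no finite sequence of twists turns the ray into the star.
Thus Theorem \ref{thm:finite} is false as stated in infinite rank.
\end{exmp}

\begin{exmp}
Arbitrary convergent sequences of twists cannot be allowed in Corollary \ref{cor:matrices}.
Take the ray $s_0,s_1,s_2,\dots$ with one more vertex $t$ attached to $s_0$.
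Twisting along $\{s_n,s_{n+1}\}$ with $B=\{t\}$, for $n=0,1,2,\dots$, slides $t$ along the ray.
The matrices converge to that of a ray and an isolated vertex.
The abelianization of the original group has order $2$, while that of the limit has order $4$.
\end{exmp}

\begin{exmp}
This example shows why $J$ must be chosen with care, and how the group of type $A_3$ in Proposition \ref{prop:bridge} arises.
Let $S=\{a,x,r,x',b\}$ with
\[
m_{x,r}=m_{r,x'}=3 \,, \qquad m_{a,x}=m_{x,x'}=m_{x',b}=2 \,,
\]
and with all other off-diagonal entries equal to $\infty$.
Let $S'$ be obtained by the twist along $K=\{x,r,x'\}$ which moves $b$, and suppose that we took $J=\{a,r,b\}$.
Since $w_0(K) \cdot \beta_r=-\beta_r$, we have $\langle \beta_r,\beta_b \rangle=1$, and the canonical generating set of $W_J$ with respect to $S'$ is $\{a,r,rbr\}$.
It is the twist of $J$ along $\{r\}$ which moves $b$.
This twist does not extend to $S$, because the path $a,x,x',b$ avoids $\{r\} \cup \{r\}^\perp$.
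The rule of Section \ref{sec:adapted} excludes this choice.
If $b \in P$, then $P$ contains $K$, since $b$ has support $K \cup \{w_0(K)bw_0(K)\}$ with respect to $S'$.
Hence $x$ and $x'$ belong to $J$ as well.
\end{exmp}

\end{document}
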